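\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Sab}{\mathcal S_{\alpha\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}

\title[Exact intervals of bifurcation points]{Exact intervals of bifurcation points for elliptic problems with continuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=\lambda f(u)$ when $f$ is merely continuous and has several zeros. If the zeros accumulate at $\ell\in\{0,\infty\}$ and the primitive of $f$ satisfies $2F(s)/s^2\to L\in(0,\infty)$ as $s\to\ell$, we prove that the set of bifurcation points from $\ell$ is exactly $[\lambda_1/L,\infty)$. The function $f$ may change sign and have any growth, and the result extends to the $p$-Laplacian. For $f\ge0$ with no such limit, we give a variational formula for the threshold, valid in star-shaped domains and, under a linear growth assumption, in all smooth domains. We also obtain a $\subset$-shaped continuum of solutions between two zeros of $f$ under an integral condition at the zeros only.
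\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\Omega\subset\re^N$ be a smooth bounded domain and let $f$ be a continuous function with $f(s)=f(0)\ge0$ for $s\le0$. This paper deals with the problem
\begin{equation}\tag{$P_\lambda$}\label{P}
\begin{cases}-\Delta_p u=\lambda f(u)&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
where $\lambda\ge0$. We take $p=2$ unless otherwise stated. Solutions are bounded weak solutions. They are nonnegative, belong to $C^1(\Ob)$, and are extended by zero outside $\Omega$. We write $F(s)=\int_0^sf$, and $\lambda_1(D)$ for the first Dirichlet eigenvalue of $-\Delta_p$ in $D$.

For $\ell\in\{0,\infty\}$, let $\B_\ell$ be the closed set of \emph{bifurcation points from $\ell$}. These are the limits of sequences $\lambda_k$ such that $(P_{\lambda_k})$ has a solution $u_k\ne0$ with $\|u_k\|_\infty\to\ell$. If $0<\alpha<\beta$ are consecutive zeros of $f$, we put
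\[
\Sab=\{(\lambda,u): u\text{ solves \eqref{P}},\ \alpha<\|u\|_\infty<\beta\},\qquad \lambda_{\alpha\beta}=\inf\{\lambda:(\lambda,u)\in\Sab\}.
\]

The study of $\Sab$ for large $\lambda$ goes back to Hess \cite{Hess}. Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio \cite{CMM} considered $f\ge0$ with countably many zeros and assumed that
\begin{equation}\label{mon}
f(s)+Ms\ \text{ is increasing in }(0,\beta)\text{ for some }M>0.
\end{equation}
They proved that $\Sab$ contains a $\subset$-shaped continuum, that is, a closed connected set that reaches $\lambda_{\alpha\beta}$ and has two points over each $\lambda>\lambda_{\alpha\beta}$. They also studied the models
\begin{equation}\label{models}
f_\infty(s)=s^r(1+\sin s)g(s),\qquad f_0(s)=s^r\Big(1+\sin\frac1s\Big)g(s),
\end{equation}
where $g\in C^1(\re)$ is bounded and $\inf g>0$. For $r=1$ and $f=f_\ell$ they showed that $\B_\ell=[\tilde\lambda_\ell,\infty)$ for some $\tilde\lambda_\ell>0$, whose value was not determined.

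Mart\'inez Aparicio and Torres-Latorre \cite{MT} extended this phenomenon to all $p>1$ and to general, possibly sign-changing, $f$ such that
\begin{equation}\label{zeros}
f(\alpha_n)=0\quad\text{for some sequence }0<\alpha_n\to\ell.
\end{equation}
Earlier results of this kind, such as \cite{OZ}, required stronger oscillations. Set
\[
Q(s)=\frac{pF(s)}{s^p},\qquad L^-=\liminf_{s\to\ell}Q(s),\qquad L^+=\limsup_{s\to\ell}Q(s).
\]
It is proved in \cite{MT} that if $L^\pm$ are finite and $L^+>0$, then $(\overline\lambda,\infty)\subset\B_\ell\subset[\underline\lambda,\infty)$ for some $0<\underline\lambda\le\overline\lambda<\infty$. The extreme cases $L^-=L^+=0$ and $-\infty<L^-\le L^+=\infty$ are settled there. The constant $\overline\lambda$ comes from a cut-off function and $\underline\lambda$ from a radial problem in a ball containing $\Omega$, and a gap remains between them. Our main purpose is to find the exact threshold.

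We begin with the continuum. For a nondecreasing function $G$ and $\sigma>0$, let
\[
I(G,\sigma)=\int_0^\sigma\frac{ds}{\sqrt{G(\sigma)-G(s)}}\in(0,\infty].
\]

\begin{theorem}\label{T1}
Let $f\ge0$ and let $0<\alpha<\beta$ be consecutive zeros of $f$ with $I(F,\alpha)=I(F,\beta)=\infty$.
\begin{enumerate}[i)]
\item We have $\lambda_{\alpha\beta}>0$, and there is a continuum $\Sigma\subset\Sab$ whose projection on the $\lambda$-axis is $[\lambda_{\alpha\beta},\infty)$.
\item Suppose also that $I(F,\sigma)=\infty$ at every zero $\sigma\in(0,\alpha)$, and that $f$ does not vanish identically near $0$. Then $\Sigma$ contains at least two solutions for every $\lambda>\lambda_{\alpha\beta}$.
\end{enumerate}
\end{theorem}

Condition \eqref{mon} gives $f(s)\le M(\sigma-s)$ to the left of each zero $\sigma\le\beta$, and hence $I(F,\sigma)=\infty$. So Theorem \ref{T1} contains \cite[Theorem 1.1]{CMM}, and it needs no regularity of $f$ at the origin or where $f>0$. In particular it applies to $f_0$ for all $r>0$, whereas \eqref{mon} fails for $r<2$. The condition $I(F,\sigma)=\infty$ is necessary and sufficient for the absence of solutions with norm $\sigma$ (Proposition \ref{osgood}).

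The second result closes the gap in \cite{MT} whenever $Q$ has a limit, and more generally whenever $Q$ oscillates slowly:
\begin{equation}\label{slow}
\lim_{s\to\ell}\ \sup_{\tau\le t\le1}|Q(ts)-Q(s)|=0\qquad\text{for every }\tau\in(0,1).
\end{equation}

\begin{theorem}\label{T2}
Let $1<p<\infty$ and let $L^\pm$ be finite. The function $f$ may change sign.
\begin{enumerate}[i)]
\item For every bounded domain $\Omega'\supset\Ob$ there is $C=C(\Omega,\Omega',p)$ such that
\[
\lambda\big(L^++C(L^+-L^-)\big)\ge\lambda_1(\Omega')\qquad\text{for all }\lambda\in\B_\ell.
\]
\item Assume \eqref{zeros} and \eqref{slow}. If $L^+\le0$, then $\B_\ell=\emptyset$. If $L^+>0$, then
\[
\B_\ell=\big[\lambda_1(\Omega)/L^+,\infty\big),
\]
and for each $\lambda>\lambda_1(\Omega)/L^+$ problem \eqref{P} has nonzero solutions $u_k$ with $\|u_k\|_\infty\to\ell$.
\end{enumerate}
\end{theorem}

Without \eqref{slow}, the numbers $L^\pm$ do not determine the threshold (Remark \ref{example}), and one has to look at all rescaled limits of $F$. Let $p=2$, $f\ge0$ and $L^+<\infty$. We denote by $\mathcal G_\ell$ the set of nondecreasing right-continuous functions $G$ such that $G=0$ in $(-\infty,0]$, $G=G(1^-)$ in $[1,\infty)$ and, for some sequence $M_k\to\ell$,
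\[
F(M_kt)/M_k^2\to G(t)\quad\text{at every continuity point }t\in(0,1)\text{ of }G.
\]
For a bounded domain $D$, let $\Lambda_\ell(D)$ be the infimum of those $\lambda>0$ for which, for some $G\in\mathcal G_\ell$, the functional
\begin{equation}\label{J}
J_\lambda(w)=\frac12\int_D|\nabla w|^2-\lambda\int_DG(w),\qquad w\in H^1_0(D),
\end{equation}
has a nonzero local minimizer with respect to the $L^2$ distance. As usual, $\inf\emptyset=\infty$.

\begin{theorem}\label{T3}
Let $f\ge0$ satisfy \eqref{zeros} and $L^+<\infty$. Then $\B_\ell=[\tilde\lambda_\ell,\infty)$ for some $\tilde\lambda_\ell\in(0,\infty]$, and
\[
\Lambda_\ell(\Omega')\le\tilde\lambda_\ell\le\Lambda_\ell(\Omega)\qquad\text{for every bounded domain }\Omega'\supset\Ob.
\]
Moreover, $\tilde\lambda_\ell=\Lambda_\ell(\Omega)$ in each of the following cases:
\begin{enumerate}[a)]
\item $\Omega$ is strictly star-shaped, that is, after a translation $\Ob\subset\tau\Omega$ for all $\tau>1$;
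\item $L^->0$ and $\limsup_{s\to\ell}f(s)/s<\infty$.
\end{enumerate}
\end{theorem}

Thus, in these cases, $\B_\ell$ depends only on $F$ modulo $o(s^2)$. The thresholds of \cite[Theorems 1.2 and 1.3]{CMM} are now identified.

\begin{corollary}\label{C}
Let $r=1$ in \eqref{models}. For $f_0$ we have $\tilde\lambda_0=\lambda_1(\Omega)/g(0)$. For $f_\infty$ we have $\tilde\lambda_\infty=\Lambda_\infty(\Omega)$, and this equals $\lambda_1(\Omega)/\limsup_{s\to\infty}g(s)$ if $g$ satisfies \eqref{slow} in place of $Q$. In particular, both thresholds equal $\lambda_1(\Omega)$ when $g\equiv1$.
\end{corollary}

When $f$ has linear growth, conditions on $2F(s)/s^2$ have long been used in nonresonance problems; see Del Santo and Omari \cite{DO}. In Theorem \ref{T2} there is no control on $f$, so we cannot pass to the limit in the equation. Instead we construct supersolutions from an obstacle problem, whose energy involves only $F$, and compare them with translates of a solution. This last step is a form of the sliding method of Berestycki and Nirenberg \cite{BN}. We also borrow suprema over balls from Caffarelli \cite{Caf}, upper relaxed limits from Barles and Perthame \cite{BP}, and the persistence of local minimizers from Kohn and Sternberg \cite{KS}. The degree computation in Theorem \ref{T1} adapts the one in \cite{CMM}.

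Section \ref{S2} contains the comparison lemmas, and Sections \ref{S3}, \ref{S4} and \ref{S5} contain the proofs of the three theorems. The questions that we could not settle are stated in Subsection \ref{open}.

\section{Behavior of sub- and supersolutions at contact points}\label{S2}

Suppose that $g(0)\ge0$, that $-\Delta_pu\le g(u)$ in $\Omega$, and that $u_+\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. Testing with $\varphi\min\{u_+/\eta,1\}$ and letting $\eta\to0$ shows that $u_+$, extended by zero, satisfies the same inequality in $\re^N$. We use this without further comment, and write $v_h=v(\cdot+h)$.

\begin{lemma}\label{slide}
Let $1<p<\infty$ and $g\in C(\re)$. Let $v\in W^{1,p}(\re^N)$ be continuous and supported in a compact set $K$, with $-\Delta_pv\le g(v)$ in $\re^N$. Let $D$ be a bounded open set and let $z\in W^{1,p}(D)$ satisfy $g(z)\in L^1(D)$ and, for some $\eps>0$,
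\[
z\ge v,\qquad-\Delta_pz\ge g(z)+\eps\qquad\text{in }D.
\]
Assume that there are $\rho,\delta_0>0$ such that, for each $|h|\le\rho$, we have $z\ge v_h+\delta_0$ outside a compact subset of $D$. Then $z\ge v_h$ in $D$ for all $|h|\le\rho$.

In particular, if $D=K+B_{2\rho}$ and $\inf_Dz>0$, then
\begin{equation}\label{ball}
z\ge v(x)\quad\text{a.e. in }B_\rho(x),\qquad\text{for every }x\in K.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\delta_0]$ such that $|g(s)-g(t)|\le\eps$ when $|s|\le\|v\|_\infty$ and $|s-t|\le\delta$. Suppose that $z\ge v_h$ for some $|h|\le\rho$. Then $\zeta=(v_h+\delta-z)_+$ is bounded and has compact support in $D$, and $0\le z-v_h<\delta$ where $\zeta>0$. Hence
\[
\int_D\big(|\nabla v_h|^{p-2}\nabla v_h-|\nabla z|^{p-2}\nabla z\big)\cdot\nabla\zeta\le\int_D\big(g(v_h)-g(z)-\eps\big)\zeta\le0 .
\]
So $\zeta=0$, that is, $z\ge v_h+\delta$. Since $v$ is uniformly continuous, $z\ge v_{h'}$ whenever $|h'-h|$ is less than a fixed number. Starting at $h=0$, we reach every $|h|\le\rho$ in finitely many steps. For \eqref{ball}, use a countable dense set of translations.
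\end{proof}

The role of integral conditions in the strong maximum principle and in dead cores is classical \cite{Vaz,PS}, also for nonmonotone nonlinearities \cite{FMQ}. We need versions for limits of equations and for discontinuous potentials. The \emph{upper limit} of a uniformly bounded sequence $v_k$ is the upper semicontinuous function
\[
v(x)=\max\{\limsup v_k(x_k):x_k\to x\}.
\]

\begin{lemma}\label{smp}
Let $g_k\ge0$ be continuous. Assume that their primitives $G_k$ converge to a nondecreasing right-continuous function $G$ at its positive continuity points. Let $v_k\in H^1(\re^N)\cap C(\re^N)$ be uniformly bounded, with $-\Delta v_k\le g_k(v_k)$, and let $v$ be their upper limit. If $v$ has a local maximum at $x_*$, with $v(x_*)=\sigma>0$ and $I(G,\sigma)=\infty$, then $v\equiv\sigma$ near $x_*$.
\end{lemma}

\begin{proof}
Let $v\le\sigma$ in $B_{2R}(x_*)$, and suppose that $v(y)<\sigma$ for some $y\in B_{R/2}(x_*)$. Take $a\in(0,\sigma)$ and $0<r<|y-x_*|$ with $v<\sigma-a$ in $\overline{B_r(y)}$. Along a subsequence there are $x_k\to x_*$ with $v_k(x_k)\to\sigma$. Fix $b>0$. For large $k$, we have $v_k<\sigma+b$ in $\overline{B_R(y)}$ and $v_k<\sigma-a$ in $\overline{B_r(y)}$.

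Put $c=N/r$, and define $h$ and $T$ for $s\le\sigma+b$ by
\[
h'=-\frac{g_k(s)}h-c,\qquad h(\sigma+b)=\sqrt b,\qquad T(s)=\int_s^{\sigma+b}\frac{dt}{h(t)}.
\]
Let $q(s)=\sqrt{b+2G_k(\sigma+b)-2G_k(s)}$. Since $(h^2)'\le(q^2)'$, we have $h\ge q\ge\sqrt b$. Therefore $-h'\le-q'+c$, and
\begin{equation}\label{hb}
h(s)\le q(s)+c(\sigma+b-s).
\end{equation}

Let $m$ be the minimum of $T(v_k(x))+|x-y|$ on the annulus $r\le|x-y|\le R$. If it were attained at an interior point, the function $W(x)=T^{-1}(m-|x-y|)$ would touch $v_k$ from above there. But
\[
-\Delta W=g_k(W)+\Big(c-\frac{N-1}{|x-y|}\Big)h(W)>g_k(W),
\]
so $W-v_k$ would be strictly superharmonic near a minimum point, which is impossible. Hence $m\ge\min\{R,T(\sigma-a)\}$. Evaluating at $x_k$ gives
\begin{equation}\label{TT}
\frac{\sigma+b-v_k(x_k)}{\sqrt b}+|x_k-y|\ge\min\{R,T(\sigma-a)\}.
\end{equation}
Let $k\to\infty$ and then $b\to0$. By \eqref{hb} and Fatou's lemma, the lower limit of $T(\sigma-a)$ is at least
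\[
\int_0^a\frac{dt}{\sqrt{2\gamma(t)}+ct},\qquad\text{where }\gamma(t)=G(\sigma)-G(\sigma-t).
\]
This integral diverges. Indeed, as $\gamma$ is monotone, $I(G,\sigma)=\infty$ means that $\sum d_j=\infty$ for $d_j=2^{-j}\gamma(2^{-j})^{-1/2}$, and the integral dominates a multiple of a tail of $\sum\min\{d_j,1\}$. So \eqref{TT} gives $|x_*-y|\ge R$, a contradiction.
\end{proof}

Let $G$ be bounded and nondecreasing, and let $J_\lambda$ be given by the expression \eqref{J}. We call $z\in H^1(D)$ an \emph{upper minimizer} of $J_\lambda$ if $J_\lambda(z)\le J_\lambda(z+\varphi)$ for all $0\le\varphi\in H^1_0(D)$. Since $G$ is nondecreasing, such a $z$ is superharmonic. Superharmonic functions are always taken lower semicontinuous, so that $z(x)$ is the increasing limit of the averages of $z$ on $B_r(x)$ as $r\downarrow0$. For such functions,
\begin{equation}\label{lsc}
z_j\to z\text{ in }L^1(D),\quad x_j\to x\in D\quad\Longrightarrow\quad z(x)\le\liminf z_j(x_j).
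\end{equation}

\begin{lemma}\label{core}
Let $I(G,\sigma)<\infty$ and $\rho,\lambda_0>0$. There is $m_0>0$ with the following property. If $\lambda\ge\lambda_0$ and $z\ge\sigma-m_0$ is an upper minimizer of $J_\lambda$ in $B_\rho(x_0)$, then $z\ge\sigma$ in $B_{\rho/2}(x_0)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be as above and let $w=(\sigma-z)_+$, which is subharmonic. Suppose that $w\le m$ in $B_{2r}(x)\subset B_\rho(x_0)$. Take a cut-off $0\le\xi\le1$ supported in $\overline{B_{2r}(x)}$, with $\xi=1$ in $B_r(x)$ and $|\nabla\xi|\le1/r$. Comparing $z$ with $\max\{z,\sigma-m+m\xi\}$ in $B_{2r}(x)$ gives
\[
\lambda_0\int_{B_r(x)}\gamma(w)\le\frac{m^2}{2r^2}|B_{2r}|.
\]
Choose $r=r(m)$ by $r^2=2^{N+1}m^2/(\lambda_0\gamma(m/4))$. Then $w>m/4$ on at most a quarter of $B_r(x)$, so $w(x)\le m/2$ by the mean value inequality. The bound on $w$ is thus halved at the cost of reducing the radius by $2r(m)$. Since
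\[
\sum_{j\ge0}2r(2^{-j}m_0)\le C\int_0^{m_0}\gamma(t)^{-1/2}\,dt<\rho/2
\]
for small $m_0$, iteration gives $w=0$ in $B_{\rho/2}(x_0)$.
\end{proof}

\begin{proposition}\label{osgood}
Let $f\ge0$ and $f(\sigma)=0$, with $\sigma>0$. Then \eqref{P} has a solution with norm $\sigma$ for some $\lambda>0$ if and only if $I(F,\sigma)<\infty$.
\end{proposition}

\begin{proof}
Suppose that $I(F,\sigma)=\infty$ and $\|u\|_\infty=\sigma$. By Lemma \ref{smp} for a constant sequence, the nonempty compact set $\{u=\sigma\}$ is open in $\re^N$, which is absurd.

If $I(F,\sigma)<\infty$, then $F(s)<F(\sigma)$ for $s<\sigma$. A minimizer $u_\lambda\in H^1_0(\Omega)$ of $\int_\Omega\frac12|\nabla u|^2-\lambda F(\min\{u,\sigma\})$ solves \eqref{P} and satisfies $0\le u_\lambda\le\sigma$. Comparison with cut-off functions shows that $\int_\Omega(F(\sigma)-F(u_\lambda))\to0$ as $\lambda\to\infty$. So $u_\lambda\to\sigma$ in $L^1(\Omega)$, and locally uniformly by \eqref{lsc}. Lemma \ref{core} gives $\|u_\lambda\|_\infty=\sigma$ for large $\lambda$.
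\end{proof}

\section{Behavior of the continuum between two zeros}\label{S3}

In this section $f$ is as in Theorem \ref{T1}, and we redefine it as $0$ in $[\beta,\infty)$. We work in $X=\{u\in C^1(\Ob):u=0\text{ on }\partial\Omega\}$. The strong comparison principle is not available for continuous $f$. We therefore add a positive constant to the equation, and use the next lemma to keep two branches apart as that constant tends to zero.

\begin{lemma}\label{apart}
Assume the hypotheses of Theorem \ref{T1} ii). Let $v\ne0$ solve $(P_{\lambda_*})$, let $\bar\lambda>\lambda_*$ and let $0<\eps_n\to0$. Let $u_n^\pm\in X$ solve $-\Delta u_n^\pm=\bar\lambda f(u_n^\pm)+\eps_n$. If both sequences converge in $X$ to the same function $u$, and $u_n^+\ge v$ for all $n$, then $u_n^-\ge v$ for large $n$.
\end{lemma}

\begin{proof}
{\bf First step.} We claim that, if $s_1>0$ is small, every $w\in X$ with $-\Delta w\ge\lambda_*f(w)$ in $\Omega$ and $w\ge v$ in $\{v\ge s_1\}$ satisfies $w\ge v$ in $\Omega$.

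We have $v>0$ in $\Omega$ and, by Hopf's lemma, $\nabla v\ne0$ on $\partial\Omega$. Let $a=\nabla v/|\nabla v|^2$ near $\partial\Omega$, cut off in the interior. Then $a\in W^{1,q}(\Omega;\re^N)$ for all $q<\infty$. For small $s_1$ we have $a\cdot\nabla v=1$ in $E=\Omega\cap\{v<s_1\}$, and so
\[
f(v)-f(w)=a\cdot\nabla\big(F(v)-F(w)\big)-f(w)\,a\cdot\nabla(v-w)\quad\text{in }E.
\]
The function $\zeta=(v-w)_+$ vanishes outside $E$, and $|F(v)-F(w)|\le\|f\|_\infty\zeta$ where $\zeta>0$. Testing with $\zeta$ and integrating by parts,
\[
\int_\Omega|\nabla\zeta|^2\le\lambda_*\int_E(f(v)-f(w))\zeta\le C\int_E\big(\zeta|\nabla\zeta|+|\operatorname{div}a|\,\zeta^2\big)\le C|E|^\theta\int_\Omega|\nabla\zeta|^2 .
\]
The last inequality follows from those of H\"older and Sobolev, with $C,\theta>0$ independent of $w$ and $s_1$. Since $|E|\to0$ as $s_1\to0$, the claim follows. We fix such an $s_1<\|v\|_\infty$ with $f(s_1)>0$, and put $D=\{v>s_1\}$.

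{\bf Second step.} We prove that $u>v$ in $\overline D$. We know that $u\ge v$. If $u(x)=v(x)=\sigma$ with $x\in\Omega$, then $f(\sigma)=0$. Otherwise $-\Delta(u-v)=\bar\lambda f(u)-\lambda_*f(v)$ would be positive near a minimum point of $u-v$. In particular, $u>v$ on $\partial D$.

Thus there are $\rho,\delta_0>0$ such that $u_n^+\ge v_h+\delta_0$ near $\partial D$, for $|h|\le\rho$ and large $n$. Lemma \ref{slide} with $g=\lambda_*f$ gives $u_n^+\ge v_h$ in $D$, and hence $u\ge v_h$ in $D$.

Let $x$ belong to the compact set $Z=\{u=v\}\cap D$. Then $v(x+h)\le u(x)=v(x)$ for $|h|\le\rho$, so $v$ has a local maximum at $x$. Its value $\sigma\le\beta$ is a positive zero of $f$, so $v\equiv\sigma$ near $x$ by Lemma \ref{smp}. The superharmonic function $u\ge v$ then has a local minimum at $x$, and $u\equiv\sigma$ near $x$. Hence $Z$ is both open and compact, and so it is empty.

It follows that $u_n^->v$ in $\{v\ge s_1\}$ for large $n$, since $u>v$ also on $\{v=s_1\}$. The first step concludes the proof.
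\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\lambda,\eps\ge0$, let $\Phi_\eps(\lambda,u)=u-(-\Delta)^{-1}(\lambda f(u)+\eps)$, a compact perturbation of the identity in $X$. The zeros of $\Phi_0$ satisfy $0\le u\le\beta$, and by Proposition \ref{osgood} their norm is never $\alpha$ or $\beta$. So $\Sab$ is the set of zeros of $\Phi_0$ with $\|u\|_\infty\ge\alpha$, and it is compact over bounded intervals of $\lambda$. It is nonempty, because the minimizers in the proof of Proposition \ref{osgood} with $\sigma=\beta$ tend to $\beta$ in $L^1(\Omega)$. Hence $\lambda_*=\lambda_{\alpha\beta}$ is attained and positive.

Choose $(\lambda_*,v)\in\Sab$ with $\int_\Omega v$ as large as possible, and let $\Sigma$ be its component in $\Sab$. Fix $\bar\lambda>\lambda_*$, and let $\mathcal C\subset\Sigma$ be the component of $(\lambda_*,v)$ in the compact set $\Sab\cap\{\lambda\le\bar\lambda\}$. Let $O$ be the open set of those $u\in X$ such that $u-v$ is positive in $\Omega$ and has negative outer normal derivative on $\partial\Omega$.

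Let $\eps>0$ and $\lambda\ge\lambda_*$. If $u\ge v$ is a zero of $\Phi_\eps(\lambda,\cdot)$, then
\[
-\Delta(u-v)\ge\lambda_*(f(u)-f(v))+\eps>0
\]
near every point of $\Ob$ where $u=v$. By the maximum principle and Hopf's lemma, $u\in O$. So there are no zeros on $\partial O$. Replacing $f(u)$ by $f(\max\{u,v\})$ does not change $\Phi_\eps$ on $\overline O$. The new map has degree $1$ in large balls $B\subset X$, and all its zeros satisfy $u\ge v$. Therefore
\begin{equation}\label{deg}
\deg(\Phi_\eps(\lambda,\cdot),O\cap B,0)=1 .
\end{equation}

In a compact metric space, each neighborhood of a component contains an open and closed set containing that component \cite{Why}. So for each $n$ there is a bounded relatively open set $U\subset[0,\bar\lambda]\times X$ with the following properties: it contains $\mathcal C$, it lies within distance $1/n$ of $\mathcal C$, it is contained in $\{\|u\|_\infty>\alpha\}$, and $\Phi_0\ne0$ on $\partial U$. We denote its slices by $U_\lambda$. For small $\eps$, homotopy invariance gives
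\[
\deg(\Phi_\eps(\bar\lambda,\cdot),U_{\bar\lambda},0)=\deg(\Phi_0(0,\cdot),U_0,0)=0.
\]
As $\eps\to0$, the zeros of $\Phi_\eps(\lambda_*,\cdot)$ in $O$ accumulate only at solutions $u\ge v$ of $(P_{\lambda_*})$. By the choice of $v$, the only such solution is $v$. So for small $\eps$ these zeros lie in $U_{\lambda_*}$, and \eqref{deg} yields
\[
\deg(\Phi_\eps(\bar\lambda,\cdot),U_{\bar\lambda}\cap O,0)=\deg(\Phi_\eps(\lambda_*,\cdot),U_{\lambda_*}\cap O,0)=1.
\]

Consequently, for some $\eps_n\in(0,1/n)$, the map $\Phi_{\eps_n}(\bar\lambda,\cdot)$ has zeros $u_n^+\in U_{\bar\lambda}\cap O$ and $u_n^-\in U_{\bar\lambda}\setminus O$. The latter does not satisfy $u_n^-\ge v$. Along a subsequence $u_n^\pm\to u^\pm$, with $(\bar\lambda,u^\pm)\in\mathcal C$. This proves i). Under the hypotheses of ii), Lemma \ref{apart} shows that $u^+\ne u^-$.
\end{proof}

\section{Bifurcation points when the primitive behaves like a power}\label{S4}

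In this section $1<p<\infty$ and $f$ may change sign. The key fact is the following estimate for a single solution, in which $f$ enters only through $F$.

\begin{proposition}\label{key}
Let $\Omega'\supset\Ob$ be a bounded domain. There is $C=C(\Omega,\Omega',p)$ with the following property. If $u$ solves \eqref{P}, $M=\|u\|_\infty>0$ and
\[
|pF(s)-ms^p|\le\delta M^p\qquad\text{for }0\le s\le M,
\]
with $m\in\re$ and $\delta>0$, then $\lambda(m+C\delta)\ge\lambda_1(\Omega')$.
\end{proposition}

\begin{proof}
Write $\mu=\lambda_1(\Omega')$, and let $\phi>0$ be the first eigenfunction of $\Omega'$ with $\sup\phi=1$. Fix $\rho>0$ with $\Ob+\overline{B_{2\rho}}\subset\Omega'$. By the strong minimum principle $\phi$ has no local minimum, so
\[
c=\min_{x\in\Ob}\int_{B_\rho(x)}\big(\phi(x)^p-\phi(y)^p\big)_+\,dy>0 .
\]

By scaling we may assume $M=1$, and we may also assume $\lambda m<\mu$. Redefine $f$ as $ms^{p-1}$ for $s\ge1+\eta$, and by linear interpolation in $[1,1+\eta]$. Then $u$ is still a solution and, if $\eta$ is small,
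\begin{equation}\label{2d}
|pF(s)-ms^p|\le2\delta\qquad\text{for all }s\ge0 .
\end{equation}
Let $t=\max_{\Ob}u/\phi\ge1$, attained at $x_0$. For $0<\eps\le1$, let $z_\eps$ minimize
\[
\int_{\Omega'}\Big(\frac1p|\nabla z|^p-\lambda F(z)-\eps z\Big)\quad\text{among all }z\in W^{1,p}_0(\Omega')\text{ with }z\ge t\phi .
\]
By \eqref{2d} and $\lambda m<\mu$, the minimizer exists and is bounded in $W^{1,p}_0(\Omega')$ uniformly in $\eps$. It satisfies $-\Delta_pz_\eps\ge\lambda f(z_\eps)+\eps$ and $z_\eps\ge u$. Lemma \ref{slide} gives $z_\eps\ge u(x_0)=t\phi(x_0)$ in $B_\rho(x_0)$, and hence
\[
\int_{\Omega'}\big(z_\eps^p-(t\phi)^p\big)\ge t^pc\ge c .
\]

Now compare the energies of $z_\eps$ and $t\phi$. The inequality $\int|\nabla z|^p\ge\mu\int z^p$ is an equality for $t\phi$. Together with \eqref{2d}, this gives
\[
(\mu-\lambda m)\int_{\Omega'}\big(z_\eps^p-(t\phi)^p\big)\le4\lambda\delta|\Omega'|+p\eps\int_{\Omega'}z_\eps .
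\]
Letting $\eps\to0$, we obtain the result with $C=4|\Omega'|/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $L^\pm$ are finite, we have $|F(Mt)|/M^p\le Ct^p+o(1)$ as $M\to\ell$, uniformly for $t\in[0,1]$. Also $pF(Mt)/M^p=Q(Mt)t^p$. So the hypothesis of Proposition \ref{key} holds with $m=L^+$ and $\delta=L^+-L^-+o(1)$, which proves i).

Under \eqref{slow}, the same observations give
\begin{equation}\label{unif}
\sup_{0\le t\le1}\Big|\frac{pF(Mt)}{M^p}-Q(M)t^p\Big|\to0\qquad\text{as }M\to\ell .
\end{equation}
Proposition \ref{key} with $m=Q(M)$ shows that $\lambda L^+\ge\lambda_1(\Omega')$ for every $\lambda\in\B_\ell$. Since $\Omega$ is smooth, $\lambda_1(\Omega+B_\rho)\to\lambda_1(\Omega)$ as $\rho\to0$. Therefore $\lambda L^+\ge\lambda_1(\Omega)$.

Conversely, let $\lambda>0$ satisfy $\lambda L^+>\lambda_1(\Omega)$. We use truncated energies, as in \cite{MT}. Take $M_k\to\ell$ with $Q(M_k)\to L^+$, and zeros $\sigma_k\ge M_k$ of $f$ with $\sigma_k\to\ell$. A minimizer $u_k\in W^{1,p}_0(\Omega)$ of $\int_\Omega\frac1p|\nabla u|^p-\lambda F(\min\{u,\sigma_k\})$ solves \eqref{P} and satisfies $0\le u_k\le\sigma_k$. Let $\phi_1$ be the first eigenfunction of $\Omega$ with maximum $1$. By \eqref{unif}, the energy of $u_k$ is at most that of $M_k\phi_1$, which is
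\[
\frac{M_k^p}p\Big((\lambda_1(\Omega)-\lambda L^+)\int_\Omega\phi_1^p+o(1)\Big).
\]
If $\ell=0$, this is negative, so $0<\|u_k\|_\infty\le\sigma_k\to0$. If $\ell=\infty$, it tends to $-\infty$, so $\|u_k\|_\infty\to\infty$. Since $\B_\ell$ is closed, ii) follows.
\end{proof}

\begin{remark}\label{example}
Let $p=2$, $\Omega=(-1,1)$ and $\ell=\infty$. The function $s(1+\sin s)\sin^2(\log\log(s+3))$ satisfies \eqref{slow} with $L^-=0$ and $L^+=1$. For it, $\B_\infty=[\pi^2/4,\infty)$.

Now let $s_n=2^{2^n}$ and $f(s)=\sum_ns_n^2\psi(s-s_n)$, where $\psi$ is continuous, positive in $(0,1)$, zero elsewhere, and has integral $1/2$. Again $L^-=0$ and $L^+=1$. If $f(M)>0$, the classical time map formula gives a solution with norm $M$ for $\lambda=\frac12I(F,M)^2$. For $M=s_n+t$ with $0<t<1$, this value tends to $(2\int_0^t\psi)^{-1}$ as $n\to\infty$. On the other hand, every solution satisfies $\|u\|_\infty^2\le\|u'\|_\infty^2\le2\lambda F(\|u\|_\infty)$. Hence $\B_\infty=[1,\infty)$. So \eqref{slow} cannot be dropped from Theorem \ref{T2}, and the threshold is not a function of $\Omega$ and $L^\pm$.
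\end{remark}

\section{Bifurcation points for a general nonnegative nonlinearity}\label{S5}

We now assume the hypotheses of Theorem \ref{T3}. Between a nonnegative bounded subsolution in $H^1_0(\Omega)$ and a larger zero of $f$ there is always a solution, by the method of sub- and supersolutions. By \eqref{zeros}, nonzero subsolutions of \eqref{P} with norms tending to $\ell$ therefore produce solutions with norms tending to $\ell$. Since $f\ge0$, it follows that $\B_\ell=[\tilde\lambda_\ell,\infty)$, and that such solutions exist for each $\lambda>\tilde\lambda_\ell$. Theorem \ref{T2} i) gives $\tilde\lambda_\ell>0$.

Let $G\in\mathcal G_\ell$ be generated by $M_k$. Choose continuity points $3/4<t_j\uparrow1$ of $G$, and continuous cut-offs $0\le\chi_j\le1$ equal to $1$ for $t\le t_j$ and to $0$ for $t\ge t_{j+1}$. Put
\[
f_k(t)=\chi_{j(k)}(t)\,f(M_kt)/M_k,\qquad F_k(t)=\int_0^tf_k .
\]
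If $j(k)\to\infty$ slowly enough, the $F_k$ are uniformly bounded in $[0,\infty)$ and converge to $G$ at its positive continuity points. Let $J_{\lambda,k}$ be the functional \eqref{J} with $F_k$ in place of $G$. Monotonicity, right continuity and Fatou's lemma give, for nonnegative functions in $H^1_0(D)$,
\begin{align}
J_\lambda(w)&\le\liminf J_{\lambda,k}(w_k)\quad\text{if }w_k\rightharpoonup w,\label{G1}\\
J_\lambda(w)&\ge\limsup_{\theta\downarrow1}\ \limsup_{k\to\infty}J_{\lambda,k}(\theta w).\label{G2}
\end{align}
In the same way, $J_\lambda$ is weakly lower semicontinuous.

\begin{lemma}\label{rigid}
Let $0<\lambda<\lambda'$, and let $z\in H^1_0(D)$ be an upper minimizer of $J_{\lambda'}$. If $y\in H^1_0(D)$, $y\ge z$ and $J_\lambda(y)\le J_\lambda(z)$, then $y=z$.
\end{lemma}

\begin{proof}
Put $A=\frac12\int(|\nabla y|^2-|\nabla z|^2)$ and $P=\int(G(y)-G(z))\ge0$. Then $\lambda'P\le A\le\lambda P$, so $A=P=0$. Since $z$ is superharmonic, $A\ge\frac12\int|\nabla(y-z)|^2$.
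\end{proof}

\subsection{From local minimizers to solutions}

\begin{proposition}\label{upper}
We have $\tilde\lambda_\ell\le\Lambda_\ell(\Omega)$.
\end{proposition}

\begin{proof}
Let $D=\Omega$, and let $v\ne0$ minimize $J_\lambda$ in the closed $L^2$ ball of radius $\eta$ around $v$. Then $v\ge0$, since shrinking its negative part would lower the energy. Fix $\lambda'>\lambda$, and let $z_k$ minimize $J_{\lambda',k}$ in
\[
\mathcal A=\{w\in H^1_0(\Omega):w\ge0,\ \|(v-w)_+\|_2\le\eta\}.
\]
This set is weakly closed and stable under increasing $w$. By \eqref{G1} and \eqref{G2}, a subsequence of $z_k$ converges in $L^2$ to a minimizer $z$ of $J_{\lambda'}$ in $\mathcal A$, and $z$ is an upper minimizer. Moreover,
\[
J_\lambda(\max\{v,z\})-J_\lambda(z)=J_\lambda(v)-J_\lambda(\min\{v,z\})\le0 .
\]
Lemma \ref{rigid} gives $z\ge v$, so $\|(v-z_k)_+\|_2<\eta$ for large $k$. Since $J_{\lambda',k}(w_+)\le J_{\lambda',k}(w)$ for all $w$, the function $z_k$ is an unconstrained local minimizer. Thus $-\Delta z_k=\lambda'f_k(z_k)$, and $c\le\|z_k\|_\infty\le1$ for some $c>0$. The functions $M_kz_k$ are subsolutions of $(P_{\lambda'})$ with norms tending to $\ell$, so $\lambda'\in\B_\ell$.
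\end{proof}

\subsection{From solutions to local minimizers}

\begin{proposition}\label{lower}
Let $K$ be a compact subset of a bounded domain $D$. Let $0\le v_k\in H^1(\re^N)\cap C(\re^N)$ be supported in $K$, with $\max v_k=1/2$ and $-\Delta v_k\le\lambda f_k(v_k)$ in $\re^N$. Then $\Lambda_\ell(D)\le\lambda$.
\end{proposition}

\begin{proof}
Fix $\lambda'>\lambda$ and $\rho>0$ with $K+\overline{B_{4\rho}}\subset D$. Let $v$ be the upper limit of $v_k$, so that $\max v=1/2$, and put $V(x)=\max_{|h|\le\rho}v(x+h)$. Let $z_j$ minimize $J_{\lambda'}$ in
\[
\mathcal A_j=\{w\in H^1_0(D):w\ge0,\ \|(V-w)_+\|_2\le1/j\}.
\]
It suffices to show that $z_j\ge V$ for some $j$. Indeed, then $z_j\ne0$, and every $w$ with $\|w-z_j\|_2\le1/j$ satisfies $w_+\in\mathcal A_j$, so that $J_{\lambda'}(w)\ge J_{\lambda'}(w_+)\ge J_{\lambda'}(z_j)$.

The $z_j$ are upper minimizers and are bounded in $H^1_0(D)$. Along a subsequence they converge in $L^2$ to a minimizer $z$ of $J_{\lambda'}$ in $\{w\ge V\}$. So $z$ is also an upper minimizer. Being superharmonic, it is positive in $D$ and satisfies $z\ge v$ at every point.

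{\bf First step.} We prove that
\begin{equation}\label{gain}
z\ge v(x)\quad\text{in }B_{2\rho}(x),\qquad\text{for every }x\in K.
\end{equation}
Since $z$ is positive and lower semicontinuous, for each $\theta>1$ we have $\theta z\ge v_k$ for large $k$. So we can choose $\theta_k\downarrow1$ with $\theta_kz\ge v_k$ for large $k$. Let $y_k$ minimize $J_{\lambda,k}(y)-\frac1k\int_Dy$ among all $y\in H^1_0(D)$ with $y\ge\theta_kz$. By \eqref{G1} and \eqref{G2}, any weak limit $y$ of this bounded sequence satisfies $y\ge z$ and $J_\lambda(y)\le J_\lambda(z)$. Lemma \ref{rigid} shows that $y_k\to z$ in $L^2$.

We also have $-\Delta y_k\ge\lambda f_k(y_k)+1/k$ and $y_k\ge v_k$. Lemma \ref{slide} gives $y_k\ge v_k(x_k)$ a.e. in $B_{2\rho}(x_k)$, for any $x_k\in K$. Taking $x_k\to x$ with $\limsup v_k(x_k)=v(x)$, we obtain \eqref{gain}.

{\bf Second step.} Suppose that for every $j$ there are points $x_j,\xi_j$ with $|x_j-\xi_j|\le\rho$ and $z_j(x_j)<v(\xi_j)$. Then $\xi_j\in K$, and we may assume that $x_j\to x_0$ and $\xi_j\to\xi_0$. Put $\sigma=v(\xi_0)$. By \eqref{lsc}, $z(x_0)\le\sigma$, and so $\sigma>0$. By \eqref{gain} and the strong minimum principle, $z\equiv\sigma$ in $B_{2\rho}(\xi_0)$. Hence $v\le\sigma$ in this ball, and $z_j(x_j)<\sigma$ for large $j$. We distinguish two cases.

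Let $I(G,\sigma)<\infty$. By \eqref{lsc}, $z_j\ge\sigma-o(1)$ uniformly in $B_{\rho/2}(x_0)$. Lemma \ref{core} then gives $z_j\ge\sigma$ in $B_{\rho/4}(x_0)$ for large $j$, a contradiction.

Let $I(G,\sigma)=\infty$. The set $Z=\{x\in K:v(x)=z(x)=\sigma\}$ contains $\xi_0$. It is compact, by semicontinuity and $v\le z$. If $x\in Z$, then \eqref{gain} and the strong minimum principle give $v\le z\equiv\sigma$ in $B_{2\rho}(x)$. By Lemma \ref{smp}, $v\equiv\sigma$ near $x$. So $Z$ is open in $\re^N$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound is Proposition \ref{upper}. Let $\lambda>\tilde\lambda_\ell$, and take solutions $u_k\ne0$ of \eqref{P} with $M_k=2\|u_k\|_\infty\to\ell$. By Helly's theorem, a subsequence of $M_k$ generates some $G\in\mathcal G_\ell$. The functions $v_k=u_k/M_k$ solve $-\Delta v_k=\lambda f_k(v_k)$ in $\Omega$. Proposition \ref{lower} with $K=\Ob$ gives $\Lambda_\ell(\Omega')\le\lambda$, which is the lower bound.

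Case a) follows by taking $\Omega'=\tau\Omega$ and letting $\tau\downarrow1$, because $\Lambda_\ell(\tau\Omega)=\tau^{-2}\Lambda_\ell(\Omega)$.

In case b), fix $\theta>1$. We construct subsolutions for the parameter $\theta^4\lambda$ that are supported in a fixed compact subset of $\Omega$. The $f_k$ are now uniformly bounded, so along a subsequence $v_k\to v$ in $C^1(\Ob)$. The limit is superharmonic and nonzero. Hence $v>0$ in $\Omega$ and $\nabla v\ne0$ on $\partial\Omega$. Choose a positive $a\in C^\infty(\Ob)$ with $1<a|\nabla v|^2<\theta$ on $\partial\Omega$.

Below, $\delta>0$ is small, $k\ge k(\delta)$, and the positive constants $c,C$ depend on neither. We have
\[
1<a|\nabla v_k|^2<\theta\qquad\text{in }E=\Omega\cap\{v_k<\delta\}.
\]
Let $g=\lambda f_k$ and $P(s)=\int_0^\delta(t-s)_+\,g(t)\,dt$. Then $P\in C^{1,1}(\re)$, $P''=g\chi_{(0,\delta)}$, and $P=0$ in $[\delta,\infty)$. From $L^-t^2\le2G(t)\le L^+t^2$ in $(0,1)$ we get
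\[
-C\delta^2\le P'\le0,\qquad 0\le P\le C\delta^3\ \text{ in }[-\delta,\infty),\qquad P(0)\ge c\delta^3 .
\]
For the last bound, integrate only over $(\kappa\delta,\delta)$, where $\kappa^2=L^-/(2L^+)$.

Given a constant $A>0$, to be fixed before $\delta$, define $w$ implicitly by
\begin{equation}\label{w}
w+\theta aP(w)=v_k+aP(v_k)+A\delta^2(\delta-v_k)_+^2 .
\end{equation}
For small $\delta$, the left side is increasing in $w$ with slope in $[1/\theta,1]$. So $w$ is well defined and belongs to $W^{2,q}(\Omega)$ for all $q<\infty$. We have $w=v_k$ outside $E$. If $A\delta\le1$, we also have $|w-v_k|\le C\delta^3$ and $|\nabla w-\nabla v_k|\le C\delta^2$. In particular, $a|\nabla w|^2\le\theta^2$ in $E$ for small $\delta$.

In $E$, the Laplacian of the left side of \eqref{w} is at most
\[
(1+\theta aP'(w))\Delta w+\theta^3g(w)+C\delta^2 .
\]
Since $\Delta v_k=-g(v_k)\le0$ and $P'\le0$, the Laplacian of the right side is at least
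\[
-g(v_k)+\big(ag(v_k)+2A\delta^2\big)|\nabla v_k|^2-C\delta^2\ge(cA-C)\delta^2 .
\]
Fixing $A$ large, we obtain $-\Delta w\le\theta^4g(w)$ in $E$, and hence in $\Omega$.

On $\partial\Omega$, for small $\delta$,
\[
w+\theta aP(w)=aP(0)+A\delta^4\le\theta aP(0)-c\delta^3,
\]
so $w\le-c\delta^3$ there. Fix such a $\delta$. Since $|\nabla w|\le C$, the function $w_+$ is supported in a compact set $K\subset\Omega$ that does not depend on $k$. It is a subsolution in $\re^N$ with maximum $1/2$. Proposition \ref{lower} with $D=\Omega$ gives $\Lambda_\ell(\Omega)\le\theta^4\lambda$. It remains to let $\theta\downarrow1$ and $\lambda\downarrow\tilde\lambda_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $f_0$, the Riemann--Lebesgue lemma gives
\[
Q(s)=2\int_0^1t\Big(1+\sin\frac1{st}\Big)g(st)\,dt\to g(0)\qquad\text{as }s\to0,
\]
and Theorem \ref{T2} applies. The function $f_\infty$ falls under case b) of Theorem \ref{T3}. If $g$ satisfies \eqref{slow}, then $Q(s)=2\int_0^1t(1+\sin st)g(st)\,dt=g(s)+o(1)$ as $s\to\infty$, and Theorem \ref{T2} applies again.
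\end{proof}

\subsection{Open problems}\label{open}

We have not proved that $\tilde\lambda_\ell=\Lambda_\ell(\Omega)$ when both a) and b) fail. By Theorem \ref{T3}, this would follow if $\Lambda_\ell(\Omega+B_\rho)\to\Lambda_\ell(\Omega)$ as $\rho\to0$. We do not know whether the condition on the zeros below $\alpha$ can be removed from Theorem \ref{T1} ii). Finally, our results place the threshold in $\B_\ell$, but they do not decide whether \eqref{P} has infinitely many solutions at that value of $\lambda$.

\end{document}
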